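\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tv}{\operatorname{TV}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{Finite Time Blow Up of the Total Variation in Fluid Dynamics\\
Equations with Non Conservative Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The equations of pipes and canals with discontinuous geometry are
well posed in $\BV$ as long as the data stay below a threshold that depends on
the reference state. We prove that, without this restriction, the total
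variation of an exact, piecewise Lipschitz, entropy solution can become
infinite in finite time. This happens for the Euler equations of every
polytropic gas in a pipe with one change of section, in a flow that is
uniformly subsonic, away from vacuum and free of shocks. It also happens for
the $p$-system and for shallow water, with a single shock. For $\gamma\neq3$,
no consistent definition of the non conservative product prevents the blow up,
and both the jump in the geometry and the initial variation can be arbitrarily
small. For smooth geometries, the same mechanism rules out $\BV$ bounds that
are uniform in time.
\end{abstract}

\section{Introduction}

A polytropic gas in a pipe with cross section $a=a(x)$ obeys
\begin{equation}\label{eq:E}
\left\{\begin{array}{l}
\partial_t(a\rho)+\partial_x(a\rho v)=0\\
\partial_t(a\rho v)+\partial_x(a\rho v^2+ap)=p\,\partial_xa\\
\partial_t(aE)+\partial_x\big(av(E+p)\big)=0,
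\end{array}\right.
\qquad E=\frac12\rho v^2+\frac p{\gamma-1},
\end{equation}
where $\rho$, $v$, $p$ are density, velocity and pressure, and $\gamma>1$. The
first two equations, with $p=\rho^\gamma$, form the $p$-system in a pipe. Water
of depth $\rho$ over a bed of height $b=b(x)$ obeys, with gravity normalized to
$1$,
\begin{equation}\label{eq:S}
\partial_t\rho+\partial_x(\rho v)=0,\qquad
\partial_t(\rho v)+\partial_x\left(\rho v^2+\tfrac12\rho^2\right)=-\rho\,\partial_xb .
\end{equation}
All three models can be written as
\begin{equation}\label{eq:BL}
\partial_tu+\partial_xf(u)=g(u)\,\partial_x\zeta ,
\end{equation}
with $f$ the usual flux in a constant geometry. For \eqref{eq:E} we take
$u=(\rho,\rho v,E)$, $\zeta=\ln a$ and $g=-v\,(\rho,\rho v,E+p)$, and we drop the
last component for the $p$-system. For \eqref{eq:S} we take $u=(\rho,\rho v)$,
$\zeta=-b$ and $g=(0,\rho)$.

Where $\zeta$ jumps, the right hand side of \eqref{eq:BL} is a non conservative
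product \cite{DLM}, and its value has to be assigned through a junction
condition. For a wide class of such conditions, Colombo, Guerra and Holle
\cite{CGH} prove that \eqref{eq:BL} generates a Lipschitz semigroup on a domain
of $\BV$ functions, extending \cite{AGG,Liu}. They assume that no
characteristic speed vanishes, and that the variations of $\zeta$ and of the
initial datum are below a threshold depending on the reference state.

Whether smallness assumptions of this kind reflect a real obstruction is a
central question in the field, see \cite[\S~4]{Bressan}: can the total
variation of an entropy solution blow up in finite time? Local results for
large data are in \cite{Lewicka,Schochet}. Jenssen \cite{Jenssen}, see also
\cite{BJ}, obtained blow up from waves bouncing between two approaching shocks,
for $3\times3$ systems that are built for the purpose and have no strictly convex
entropy. For the $p$-system in a constant geometry, Bressan, Chen and Zhang
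\cite{BCZ} produce blow up of \emph{approximate} solutions, and show that for
exact solutions it would take infinitely many large shocks. Krupa \cite{Krupa}
obtains blow up by convex integration, for a specially designed pressure law.
With discontinuous coefficients, $\BV$ bounds are known to fail when a
characteristic speed vanishes \cite{ADGG,Temple}. There, the cause is that the
flux is not invertible, and bounds are recovered after a singular change of
variables.

Here we prove that blow up does occur in each of the three models above, with
their standard pressure laws and a single jump in $\zeta$. The initial data are
Lipschitz continuous except for two jumps, the solutions stay away from vacuum,
and all characteristic speeds stay away from zero. For \eqref{eq:E} the flow is
subsonic and contains no shock.

Theorem~\ref{thm:any} shows that, for $\gamma\ne3$, this happens for \emph{every}
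consistent junction condition, with arbitrarily small data near a sonic state.
Theorem~\ref{thm:energy} treats the usual energy preserving junction
\cite{KT}, for all $\gamma>1$ and at any subsonic Mach number. For air, it
suffices that the upstream Mach number exceed the ratio of the narrow section to
the wide one. Corollary~\ref{cor:smooth} deals with smooth $\zeta$, where no
junction condition is involved. The jump in $\zeta$ is essential for the blow
up, and we make no claim on constant geometries. Nor do we discuss uniqueness
among all weak solutions, or continuation after the blow up time.

The wave pattern resembles that in \cite{Jenssen}. A front drifts towards the
junction, and sound bounces between the two infinitely many times before they
meet. In a moving fluid, a junction can reflect a sound wave with increased
amplitude; this is contained in the linear theory of compact nozzles
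\cite{MC}. We tune the front so that a round trip preserves the amplitude. The
difficulty is that genuine nonlinearity steepens the trapped wave, which would
then break. We therefore prescribe the wave at the junction, with amplitude of
order $1/n$ at the $n$-th round trip, and solve the equations with $x$ as
evolution variable, as is done in boundary control \cite{Li}. All errors are
then of order $1/n^2$ and appear as waves coming in from outside. We cover them
with a monotone drift of the same order, which makes every incoming wave
compressive. Compressions spread out backwards in time, so they originate from
Lipschitz data.

\section{Hypotheses and Main Theorems}

The sound speed is $c=\sqrt{\gamma p/\rho}$, where $p=\rho^2/2$ and $\gamma=2$ in
the case of \eqref{eq:S}. A state is \emph{subsonic} if $0<v<c$ and \emph{sonic}
if $v=c$. We call the $p$-system and \eqref{eq:S} the \emph{barotropic} models.
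Except in Corollary~\ref{cor:smooth}, $\zeta$ is constant on each side of $x=0$
and has there a jump $\delta>0$: the pipe widens, or the bed drops. As in
\cite{CGH}, the product in \eqref{eq:BL} is defined by
\begin{equation}\label{eq:junction}
f\big(u(t,0+)\big)-f\big(u(t,0-)\big)=\Xi_\delta\big(u(t,0-)\big).
\end{equation}

\begin{definition}\label{def:bu}
A \emph{blow up solution} is a map $u\in\mathbf C^0([0,1];\mathbf L^1_{\rm loc})$
for which there is a $\mathbf C^1$ curve $x=\xi(t)$, the \emph{front}, with
$\xi<0$ on $[0,1[$ and $\xi(1)=0$, such that:
\begin{enumerate}
\item For every $T<1$, $u$ is Lipschitz continuous in each of the three parts
into which the front and the line $x=0$ divide $[0,T]\times\R$. Moreover, $u$ is
constant for $x$ near $-\infty$ and for $x$ near $+\infty$.
\item For $x\neq0$, $u$ is a weak entropy solution to
$\partial_tu+\partial_xf(u)=0$, and the junction condition holds for all $t<1$.
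\item The range of $u$ lies in a compact set on which $\rho>0$, $p>0$ and $Df$ is
invertible.
\item $\tv(u(1))=+\infty$ and, for some $c_o>0$ and all $t<1$ close to $1$,
\[
\tv\big(u(t)\big)\ge c_o\,\ln\ln\frac1{1-t}.
\]
\end{enumerate}
For \eqref{eq:E}, we require in addition that the front be a contact
discontinuity and that all states be subsonic. For the barotropic models, we
require that it be a Lax shock, with $v>c$ on its left and subsonic states on
its right.
\end{definition}

By 1., $u(t)\in\BV$ for all $t<1$. The blow up time is normalized to $1$ by
scaling.

Fix a sonic state $u_*$ and let $\Omega$ be the set of subsonic states in a ball
centered at $u_*$. We assume that, as $\delta\to0+$,
\begin{description}
\item[($\boldsymbol\Xi$.a)] $\Xi_\delta\in\mathbf C^2(\Omega)$ and
$\sup_\Omega\norm{D\Xi_\delta}=\OO(\delta)$;
\item[($\boldsymbol\Xi$.b)] $\sup_\Omega\norm{\Xi_\delta-\delta\,g}=o(\delta)$.
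\end{description}
These conditions follow from $(\Xi.1)$--$(\Xi.4)$ in \cite{CGH}, imposed on
$\Omega$, when the source term obtained there for smooth $\zeta$ is that in
\eqref{eq:BL}. An example is $\Xi_\delta=\delta\,g$, the choice proposed for
\eqref{eq:S} in \cite[\S~1]{CGH}.

\begin{theorem}\label{thm:any}
Consider any of the three models, with $\gamma\neq3$, and let $\Xi_\delta$ satisfy
{\rm($\Xi$.a)} and {\rm($\Xi$.b)}. For every $\eta>0$ there is $\delta_o>0$ such
that, for all $\delta\in\,]0,\delta_o[$, problem
\eqref{eq:BL}--\eqref{eq:junction} has a blow up solution with
\[
\tv\big(u(0)\big)<\eta\qquad\text{and}\qquad\sup\norm{u-u_*}<\eta .
\]
\end{theorem}

The \emph{energy preserving junction} requires the continuity across $x=0$ of
\begin{equation}\label{eq:QH}
Q=a\rho v,\qquad H=\frac{v^2}2+\frac{c^2}{\gamma-1}+b
\end{equation}
and, for \eqref{eq:E}, of $p/\rho^\gamma$. Here $b=0$ in pipes and $a=1$ in
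\eqref{eq:S}. These are the invariants of smooth steady flows. For $\delta>0$,
each subsonic state $u^-$ on the left is connected in this way to exactly one
subsonic state $u^+$ on the right, and $\rho^+>\rho^-$, $v^+<v^-$.

\begin{theorem}\label{thm:energy}
Consider any of the three models, with any $\gamma>1$ and $\delta>0$. Let the
subsonic states $u^-$, $u^+$ be connected by the energy preserving junction and
satisfy
\begin{equation}\label{eq:gain}
v^+c^+<(v^-)^2 .
\end{equation}
Then there are blow up solutions for this junction whose traces at $x=0\pm$ are
uniformly as close as desired to $u^\pm$. Condition \eqref{eq:gain} holds:
\begin{enumerate}
\item in a pipe, if $\gamma\le3$ and $v^-/c^->a^-/a^+$;
\item in a pipe, for any $\gamma$ and $u^-$, if $a^+/a^-$ is large enough;
\item for \eqref{eq:S}, if $(v^-/c^-)^2\ge\rho^-/(\rho^-+\delta)$.
\end{enumerate}
\end{theorem}

In both theorems the infinite variation is located in $x>0$, where $u$ ranges in
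a set on which $f$ is a diffeomorphism. Hence, unlike in \cite{ADGG,Temple}, the
variation of the flux blows up too.

\begin{corollary}\label{cor:smooth}
Under the assumptions of Theorem~\ref{thm:energy}, replace the jump with any
smooth non decreasing $\zeta$ that has the same limits and is constant on each
side of $[0,1]$. Then \eqref{eq:BL} has piecewise Lipschitz entropy solutions
$u_n$ on $[0,T_n]\times\R$, each with one discontinuity, all with values in one
compact set as in 3.\ of Definition~\ref{def:bu}, such that
\[
\sup_n\tv\big(u_n(0)\big)<+\infty\qquad\text{and}\qquad
\tv\big(u_n(T_n)\big)\to+\infty .
\]
\end{corollary}

These results follow from a criterion for two converging interfaces, in which
the fluid equations play no role. Consider the problem
\begin{equation}\label{eq:three}
\left\{\begin{array}{l@{\qquad}l}
\partial_tU_L+A_L(U_L)\,\partial_xU_L=0 & x<\xi(t)\\
\partial_tw_\pm+\lambda_\pm(w)\,\partial_xw_\pm=0 & \xi(t)<x<0\\
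\partial_tU_R+A_R(U_R)\,\partial_xU_R=0 & x>0\\
\xi'=\Lambda(w),\quad U_L=G_L(w) & x=\xi(t)\\
U_R=G_R(w) & x=0 .
\end{array}\right.
\end{equation}
Here $w=(w_-,w_+)\in\R^2$, while $U_L$ and $U_R$ may have any number of
components. Near the origin, the coefficients are smooth and the matrices
$A_L$, $A_R$ are strictly hyperbolic. The maps $\Lambda,G_L,G_R$ are of class
$\mathbf C^2$, with $G_L(0)=0$ and $G_R(0)=0$. Set $s=\Lambda(0)$ and assume:
\begin{description}
\item[(H.1)] $\lambda_-(0)<0<s<\lambda_+(0)$.
\item[(H.2)] One eigenvalue of $A_L(0)$ is larger than $s$ and any others are
smaller. One eigenvalue of $A_R(0)$ is negative and the others are positive. The
two fields thus singled out, called \emph{incoming}, are genuinely nonlinear.
\end{description}
Right and left eigenvectors $e$, $l$ of a genuinely nonlinear field are always
oriented so that $\nabla\lambda\cdot e>0$ and $l\cdot e=1$. With $l_L$, $l_R$ the
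left eigenvectors of the incoming fields, define the linear forms on $\R^2$
\[
\theta_L=l_L(0)\,DG_L(0),\qquad\theta_R=-\,l_R(0)\,DG_R(0).
\]
They measure the incoming compression needed to produce a given change in $w$.
\begin{description}
\item[(H.3)] There is $V\in\R^2$ with $\theta_LV>0$ and $\theta_RV>0$.
\item[(H.4)] There are $W=(W_-,W_+)$ and $\sigma\in\{-1,1\}$ such that, with
$W^\sigma=(\sigma W_-,W_+)$, we have $\theta_RW=0$, $\theta_LW^\sigma=0$ and
$DG_R(0)W\neq0$.
\end{description}

\begin{theorem}\label{thm:criterion}
Assume {\rm(H.1)--(H.4)}. For every $\eta>0$, problem \eqref{eq:three} has a
solution on a strip $[-T,0]\times\R$, with $\xi\in\mathbf C^1$, $\xi(t)<0$ for
$t<0$ and $\xi(0)=0$, such that:
\begin{enumerate}
\item $U_L$, $w$, $U_R$ are continuous on their closed domains and Lipschitz
continuous outside any neighborhood of $(0,0)$, and $U_L$, $U_R$ are constant
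for large $|x|$;
\item their sup norms, and their variations at time $-T$, are less than $\eta$;
\item $\tv(U_R(0))=+\infty$, and $\tv(U_R(t))\ge c_o\ln\ln(1/|t|)$ for some
$c_o>0$ and all small $|t|$.
\end{enumerate}
\end{theorem}

\section{Proofs}

\subsection{Preliminary Results}

The construction depends on a small parameter $\eps>0$ through the function
\[
\ell(r)=\frac{\eps}{1-\eps\ln r},\qquad r\in\,]0,1].
\]
It is increasing, $\ell(0+)=0$ and $\ell\le\eps$. Moreover,
\begin{equation}\label{eq:ell}
r\,\ell'(r)=\ell(r)^2,\qquad
\ell(\kappa r)=\ell(r)+\OO\big(\ell(r)^2\big),
\end{equation}
the latter uniformly for $\kappa$ in compact subsets of $]0,+\infty[$. Thus
$\ell^2/r$ is integrable at $0$, whereas $\ell/r$ is not. Up to the end of
\S~\ref{ss:crit}, constants in $\OO(\cdot)$ are independent of $\eps$ and of the
truncation parameter $\tau$ used below.

We rely on two classical facts about strictly hyperbolic quasilinear systems
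near a constant state, see \cite{Hormander,Li,LiYu}.
\begin{description}
\item[(F.1)] Cauchy data with small sup norm and Lipschitz constant $L$ yield a
unique Lipschitz solution for a time at least of order $1/L$. On this interval
the sup norm and the Lipschitz constant grow at most by a fixed factor. The
solution has the usual domains of dependence and is smooth if the data are.
\item[(F.2)] Consider a mixed problem with $\mathbf C^1$ coefficients and a non
characteristic boundary, whose boundary conditions can be solved for the
characteristic components entering the domain. Data of class $\mathbf C^1$,
compatible to first order at the corner, yield a local $\mathbf C^1$ solution.
It extends through its domain of determinacy as long as it stays near the
constant state and its gradient stays bounded.
\end{description}
Let $U$ be a $\mathbf C^1$ solution to $\partial_tU+A(U)\partial_xU=0$. Call
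$\lambda_i$ the eigenvalues of $A$, and $e_i$, $l_i$ dual bases of right and left
eigenvectors. Set $y_i=l_i(U)\cdot\partial_xU$ and
$D_i=\partial_t+\lambda_i(U)\partial_x$. Then, along $i$-characteristics
\cite{Hormander,John},
\begin{align}
D_iU&=\sum_{j\neq i}(\lambda_i-\lambda_j)\,y_j\,e_j,
\qquad\text{so that}\quad l_i(U)\cdot D_iU=0,\label{eq:DU}\\
D_iy_i&=-y_i\sum_k(\nabla\lambda_i\cdot e_k)\,y_k
-\sum_{j\neq k}(\lambda_j-\lambda_k)\,(l_i\cdot De_j\,e_k)\,y_j\,y_k .\label{eq:Dy}
\end{align}

\subsection{Between the Front and the Junction}

By (H.1), the numbers $\kappa_\pm=1-s/\lambda_\pm(0)$ satisfy
$0<\kappa_+<1<\kappa_-$. Define $\omega>0$ by
\begin{equation}\label{eq:omega}
\omega\ln\frac{\kappa_-}{\kappa_+}=
\begin{cases}2\pi&\text{if }\sigma=1,\\ \pi&\text{if }\sigma=-1.\end{cases}
\end{equation}
In this subsection $\ell$ stands for $\ell(|t|)$. At the junction we prescribe
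\begin{equation}\label{eq:what}
\hat w(t)=-\ell\,V+\eps\,\ell\,\sin(\omega\ln|t|)\,W,\qquad t\in[-1,0[\,.
\end{equation}
By \eqref{eq:ell},
\begin{equation}\label{eq:dwhat}
|t|\,\hat w'(t)=\ell^2\,V-\eps\,\omega\,\ell\cos(\omega\ln|t|)\,W+\OO(\eps\ell^2).
\end{equation}
In particular, $\hat w=\OO(\ell)$ and $|t|\hat w'=\OO(\eps\ell)$, because
$\ell\le\eps$.

\begin{lemma}\label{lem:middle}
There is $t_1\in\,]0,1/2]$ with the following property. For all small $\eps$
there are a curve $\xi\in\mathbf C^1([-t_1,0])$, of class $\mathbf C^2$ and
negative for $t<0$, with $\xi(0)=0$, and a smooth solution $w$ to the second line
in \eqref{eq:three} for $-t_1\le t<0$, $\xi(t)\le x\le0$, such that
$w(t,0)=\hat w(t)$ and
\begin{equation}\label{eq:wbounds}
w=\OO(\ell),\qquad\nabla w=\OO(\eps\ell/|t|).
\end{equation}
The trace $\check w(t)=w(t,\xi(t))$ satisfies $\xi'=\Lambda(\check w)$ and
\begin{equation}\label{eq:dwcheck}
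|t|\,\check w'(t)=\ell^2\,V
-\eps\,\omega\,\ell\cos\big(\omega\ln(\kappa_+|t|)\big)\,W^\sigma+\OO(\eps\ell^2).
\end{equation}
\end{lemma}

\begin{proof}
Fix $s'\in\,]s,\lambda_+(0)[$ and consider the wedge $s't\le x\le0$. A curve with
speed close to $\lambda_\pm(0)$ through a point $(t,x)$ of the wedge meets $x=0$
at a negative time comparable with $t$. Hence, for a suitable $K_o\ge2$, all such
curves through the block
\[
B_r=\{(t,x):\ r/2\le-t\le2r,\ s't\le x\le0\}
\]
meet $x=0$ within $I_r=[-K_or,-r/K_o]$. Set $t_1=1/K_o$ and let $r\le t_1$.

Since $\lambda_\pm\ne0$, we may use $-x$ as evolution variable. After dividing
$t$ and $x$ by $r$, the datum $\hat w$ on $I_r$ has sup norm $\OO(\ell(r))$ and
Lipschitz constant $\OO(\eps\ell(r))$. Extend it smoothly to $\R$ with the same
bounds. For small $\eps$, (F.1) gives a solution on a strip containing $B_r$. Its
restriction to $B_r$ depends only on $\hat w$. These restrictions therefore agree
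on overlaps, and define $w$ on the wedge, with the bounds \eqref{eq:wbounds}.

Setting $w(0,0)=0$ makes $w$ continuous. Extend it outside the wedge as a constant
in $x$, and solve $\xi'=\Lambda(w(t,\xi))$ backwards from $\xi(0)=0$ by Peano's
theorem. Then $\xi'=s+\OO(\ell)$ and, $\ell$ being monotone,
$\xi=st+\OO(\ell|t|)$. So the curve lies in the wedge.

Let $t_\pm(t,x)$ be the time at which the $\lambda_\pm$-characteristic through
$(t,x)$ meets $x=0$, so that $w_\pm=\hat w_\pm(t_\pm)$. This characteristic solves
$dt/dx=1/\lambda_\pm(w)$ on an interval of length $\OO(|t|)$, and the bounds
\eqref{eq:wbounds} hold along it. This equation and its linearization give
\[
t_\pm=t-\frac x{\lambda_\pm(0)}+\OO(\ell|t|),\qquad
\partial_tt_\pm=1+\OO(\ell),\qquad
\partial_xt_\pm=-\frac{\partial_tt_\pm}{\lambda_\pm(w)} .
\]
Along $x=\xi(t)$ we thus have $t_\pm=\kappa_\pm t\,(1+\OO(\ell))$ and
$\frac d{dt}t_\pm=\kappa_\pm(1+\OO(\ell))$. Using \eqref{eq:dwhat} at time
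$t_\pm$, \eqref{eq:ell} and $\ell\le\eps$, we get
\begin{align*}
|t|\,\check w_\pm'(t)&=(1+\OO(\ell))\,|t_\pm|\,\hat w_\pm'(t_\pm)\\
&=\ell^2V_\pm-\eps\,\omega\,\ell\cos\big(\omega\ln(\kappa_\pm|t|)\big)W_\pm
+\OO(\eps\ell^2).
\end{align*}
By \eqref{eq:omega}, the cosine with $\kappa_-$ equals $\sigma$ times that with
$\kappa_+$. This is \eqref{eq:dwcheck}.
\end{proof}

\subsection{The Outer Regions}

The next lemma extends a solution away from an interface. The variation of the
datum is not bounded as $\tau\to0$. What replaces such a bound is the sign of its
incoming component.

\begin{lemma}\label{lem:outer}
Let $A$ be smooth and strictly hyperbolic near $0\in\R^n$, $n\ge1$. Assume that
$\lambda_1(0)<s<\lambda_i(0)$ for $i\ge2$, where $s\in\R$, and that the first
field is genuinely nonlinear. Given $K\ge1$ and $t_1\in\,]0,1/2]$, there are
positive $\eps_o$, $\bar r$, $C$ with the following property. Let $\eps<\eps_o$,
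$\tau\in\,]0,\bar r[$, and let $\xi\in\mathbf C^2$, $B\in\mathbf C^1$ satisfy on
$[-t_1,-\tau]$, with $\ell=\ell(|t|)$,
\begin{equation}\label{eq:B}
|\xi'-s|+\norm B\le K\ell,\qquad|t|\norm{B'}\le K\eps\ell,\qquad
\frac{\ell^2}K\le-|t|\;l_1(B)\cdot B'\le K\ell^2 .
\end{equation}
Then $\partial_tU+A(U)\partial_xU=0$ has a $\mathbf C^1$ solution for
$-\bar r\le t\le-\tau$, $0\le x-\xi(t)\le\bar r$, with $U(t,\xi(t))=B(t)$. With
$r=|t|+x-\xi(t)$, it satisfies
\begin{equation}\label{eq:Ubounds}
\norm U\le C\ell(r),\qquad\norm{\nabla U}\le\frac Cr,\qquad
\tv\big(U(t)\big)\le C\eps\ln\frac1{|t|}.
\end{equation}
For $i\ge2$, along the $i$-characteristic issuing from $(t_o,\xi(t_o))$,
\begin{equation}\label{eq:transport}
\big|l_i(0)\cdot\big(U-B(t_o)\big)\big|\le C\,\ell(|t_o|)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Set $X=x-\xi(t)$. In this proof $\ell$ stands for $\ell(r)$. Choose
$\mu\in\,]0,1]$ with $|\lambda_i(U)-\xi'|>\mu$ for all $i$, when $U$ and $\eps$ are
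small. We solve, with $X$ as evolution variable, in the triangle
\[
\mathcal T=\{(t,X):\ X\ge0,\ -t_1+X/\mu\le t\le-\tau\}.
\]
It contains the required region if $\bar r(1+1/\mu)<t_1$.

\medskip\noindent\textbf{Step 1: the mixed problem.}
No characteristic enters $\mathcal T$ through the oblique side, and only those of
the first family enter through the side $t=-\tau$. On $X=0$, the datum $B$ and the
equation determine
\begin{equation}\label{eq:yB}
y_i=\frac{l_i(B)\cdot B'}{\xi'-\lambda_i(B)} .
\end{equation}
Moreover,
\begin{equation}\label{eq:l1x}
l_1(0)\cdot\partial_xU=\big(1+\OO(\norm U)\big)\,y_1
+\OO(\norm U)\sum_{j\ge2}|y_j| .
\end{equation}
By \eqref{eq:B}, the value of \eqref{eq:l1x} at the corner $(-\tau,0)$ is
$-c_\tau\,\ell(\tau)^2/\tau$, where $c_\tau$ lies, for small $\eps$, in a fixed
compact subset of $]0,+\infty[$. We impose
\begin{equation}\label{eq:top}
l_1(0)\cdot U=l_1(0)\cdot B(-\tau)-c_\tau\big(\ell(\tau+X)-\ell(\tau)\big)
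\qquad\text{on }t=-\tau .
\end{equation}
By \eqref{eq:ell} this is compatible to first order with $B$, so (F.2) applies.

Suppose that, on $\mathcal T\cap\{X\le X_*\}$, the solution satisfies
\begin{equation}\label{eq:boot}
\norm U\le C_1\ell,\qquad|y_j|\le C_1\frac{\eps\ell}r\quad(j\ge2),\qquad
-\frac{C_1}r\le y_1\le0 .
\end{equation}
We show that, if $C_1\ge1$ is large and then $\eps$ is small, the same bounds hold
with $C_1/2$ in place of $C_1$, and $y_1<0$. On $X=0$ this is true by \eqref{eq:B}
and \eqref{eq:yB}. Below, constants in $\OO(\cdot)$ do not depend on $C_1$.

On $t=-\tau$, \eqref{eq:l1x}, \eqref{eq:top} and \eqref{eq:boot} give
$(1+\OO(C_1\eps))\,y_1=-(c_\tau+\OO(C_1^2\eps))\,\ell^2/r$. Hence, with $K_1$
independent of $C_1$,
\begin{equation}\label{eq:start}
|l_1(0)\cdot U|\le K_1\ell,\qquad\frac{\ell^2}{K_1r}\le-y_1\le\frac{K_1\ell^2}r
\qquad\text{on }X=0\text{ and on }t=-\tau .
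\end{equation}

\medskip\noindent\textbf{Step 2: the families $i\ge2$.}
Follow an $i$-characteristic from a given point in the direction of decreasing
$X$. It reaches $X=0$ at a time $t_o$. Along it, $r$ is comparable with $|t_o|$
and the elapsed time is $\OO(|t_o|)$. Therefore $\int|y_j|\,dt=\OO(C_1\eps\ell)$
for $j\ge2$. Multiply \eqref{eq:DU} by $l_1(0)$ and integrate. The left hand side
gives $\OO(C_1\ell)$. On the right, the term $j=1$ has constant sign and modulus
comparable with $|y_1|$. We conclude that
\begin{equation}\label{eq:L1}
\sum_{j=1}^n\int|y_j|\,dt=\OO(C_1\ell).
\end{equation}
Since $l_i(0)\cdot D_iU=(l_i(0)-l_i(U))\cdot D_iU$, it follows that
\begin{equation}\label{eq:Ui}
l_i(0)\cdot\big(U-B(t_o)\big)=\OO(C_1^2\ell^2).
\end{equation}
Each term in \eqref{eq:Dy} contains a factor $y_j$ with $j\ge2$. By
\eqref{eq:yB}, \eqref{eq:boot} and \eqref{eq:L1},
\begin{equation}\label{eq:yi}
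y_i=\OO(1+C_1^2\eps)\,\frac{\eps\ell}r .
\end{equation}

\medskip\noindent\textbf{Step 3: the first family.}
A $1$-characteristic enters $\mathcal T$ through $X=0$ or $t=-\tau$, at a point
where $r=r_o$, say. As $X$ increases, $t$ decreases, and $-dr/dt$ lies between $1$
and a fixed constant. We use $r\ge r_o$ as a parameter. By \eqref{eq:DU},
$D_1U=\OO(C_1\eps\ell/r)$. Then \eqref{eq:ell} yields
\begin{equation}\label{eq:young}
\int\norm U\norm{D_1U}\,|dt|
=\OO(C_1^2\eps)\int_{r_o}^r\frac{\ell(r')^2}{r'}\,dr'=\OO(C_1^2\eps\ell).
\end{equation}
With \eqref{eq:start} and $l_1(U)\cdot D_1U=0$, we get
$l_1(0)\cdot U=\OO(1+C_1^2\eps)\,\ell$. Recalling \eqref{eq:Ui},
\begin{equation}\label{eq:U}
U=\OO(1+C_1^2\eps)\,\ell .
\end{equation}

For $j\ge2$ we have $y_j=l_j\cdot D_1U/(\lambda_1-\lambda_j)$. So \eqref{eq:Dy}
takes the form
\[
D_1y_1=-(\nabla\lambda_1\cdot e_1)\,y_1^2+\big(\alpha(U)\cdot D_1U\big)\,y_1
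+\OO(C_1^2\eps^2\ell^2/r^2)
\]
for a smooth $\alpha$. Write $\alpha(U)=\alpha(0)+\OO(\norm U)$. The part
$\alpha(0)\cdot D_1U$ is an exact derivative, and the remainder is controlled by
\eqref{eq:young}. Hence $I=\int\alpha(U)\cdot D_1U\,dt$, computed from the entry
point, is $\OO(C_1^2\eps)$, and $1/2\le e^{-I}\le2$ for small $\eps$. The function
$Y=-e^{-I}y_1$ then solves
\begin{equation}\label{eq:riccati}
\frac{dY}{dr}=-q(r)\,Y^2+\OO(C_1^2\eps^2)\,\frac{\ell^2}{r^2},
\qquad\frac1{K_2}\le q\le K_2,
\end{equation}
with $K_2\ge1$ independent of $C_1$. Let $\underline Y=\ell^2/(2K_1r)$ and
$\overline Y=2K_2/r$. Then
\[
\underline Y'+q\,\underline Y^2=-\frac{1+\OO(\eps)}{2K_1}\,\frac{\ell^2}{r^2},
\qquad\overline Y'+q\,\overline Y^2\ge\frac{2K_2}{r^2}.
\]
For small $\eps$, these are a strict subsolution and a strict supersolution to
\eqref{eq:riccati}. By \eqref{eq:start}, $\underline Y\le Y\le\overline Y$ at $r_o$,
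and hence for all $r\ge r_o$. Thus
\begin{equation}\label{eq:y1}
-4K_2/r\le y_1<0 .
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.}
Choose first $C_1$ large and then $\eps_o$ small. The estimates \eqref{eq:yi},
\eqref{eq:U} and \eqref{eq:y1} improve \eqref{eq:boot} as announced. By continuity
and (F.2), the solution exists in the required region and satisfies
\eqref{eq:boot}. This gives the first two bounds in \eqref{eq:Ubounds}, while
\eqref{eq:Ui} gives \eqref{eq:transport}. At fixed $t$, \eqref{eq:boot} implies
$\int|y_j|\,dx=\OO(\eps\ln(1/|t|))$ for $j\ge2$. Integrating \eqref{eq:l1x} and
using $y_1\le0$, we obtain the same bound for $j=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}\label{ss:crit}

Take $w$ and $\xi$ from Lemma~\ref{lem:middle}, and set $B_R=G_R(\hat w)$,
$B_L=G_L(\check w)$. With $\ell=\ell(|t|)$, both are $\OO(\ell)$ and have derivatives
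$\OO(\eps\ell/|t|)$. By (H.4), the forms $\theta_R$ and $\theta_L$ annihilate the
oscillating terms in \eqref{eq:dwhat} and \eqref{eq:dwcheck}, respectively.
Therefore
\begin{align*}
-|t|\;l_R(B_R)\cdot B_R'&=\big(\theta_R+\OO(\ell)\big)|t|\hat w'
=\big(\theta_RV+\OO(\eps)\big)\ell^2,\\
|t|\;l_L(B_L)\cdot B_L'&=\big(\theta_L+\OO(\ell)\big)|t|\check w'
=\big(\theta_LV+\OO(\eps)\big)\ell^2 .
\end{align*}
By (H.2) and (H.3), Lemma~\ref{lem:outer} applies to $A_R$ and $B_R$ on the line
$x=0$, with $K$ independent of $\eps$. It also applies to $A_L$ and $B_L$ on the
front, after the reflection $x\mapsto-x$. Indeed, this changes the sign of the
eigenvalues, makes the incoming field the first one and reverses the orientation
of $l_L$.

Let $\tau\to0$. By \eqref{eq:Ubounds}, along a subsequence the solutions converge
locally uniformly in $t<0$, and their gradients converge locally weakly$*$. The
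limits $U_L$, $U_R$ solve their equations a.e., take the values $B_L$, $B_R$ and
satisfy \eqref{eq:Ubounds}. In particular, they extend continuously to $t=0$.
Characteristics converge too, by the uniform local Lipschitz bound. So
\eqref{eq:transport} holds up to $t=0$.

We next extend $U_R$ to all $x\ge0$. On $\bar r/2\le x\le\bar r$ its Lipschitz
constant is bounded independently of $\eps$. Continue $U_R(-T,\cdot)$ from this
interval to $\R$ by constants. If $T$ is small, independently of $\eps$, (F.1)
gives a Lipschitz solution on $[-T,0]\times\R$ with this datum. It has sup norm
$\OO(\eps)$ and coincides with $U_R$ near $x=3\bar r/4$, where we glue the two. We
treat $U_L$ in the same way. Statement 1.\ follows, and 2.\ is a consequence of
\eqref{eq:wbounds} and \eqref{eq:Ubounds} for small $\eps$.

Now fix $\eps$. The vector $DG_R(0)W$ is nonzero and has no component in the
incoming field. Hence $c_*=l_i(0)\cdot DG_R(0)W\ne0$ for some $i\ge2$. Set
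\[
\tau_m=\exp\big(-(m+\tfrac12)\pi/\omega\big),\qquad
\ell_m=\ell(\tau_m)=\frac1{1/\eps+(m+\frac12)\pi/\omega}.
\]
At the times $-\tau_m$ the sine in \eqref{eq:what} is alternately $-1$ and $1$, so
\[
\big|l_i(0)\cdot\big(B_R(-\tau_m)-B_R(-\tau_{m+1})\big)\big|
=2\eps|c_*|\ell_m+\OO(\ell_m^2).
\]
For $m\ge m_o$, with $m_o$ large, the $i$-characteristics issuing from
$(-\tau_m,0)$ remain in $x<\bar r/2$ up to $t=0$ and do not cross. By
\eqref{eq:transport}, for $-\tau_N<t\le0$,
\begin{equation}\label{eq:lower}
\tv\big(l_i(0)\cdot U_R(t)\big)\ge
\sum_{m=m_o}^{N-1}\Big(2\eps|c_*|\,\ell_m-\OO(\ell_m^2)\Big).
\end{equation}
The right hand side is asymptotic to $(2\eps|c_*|\omega/\pi)\ln N$. For $t<0$ we
may take $N$ of order $\ln(1/|t|)$, and for $t=0$ any $N$. This proves 3.\qed

\subsection{The Fluid Equations}

In the three models, the acoustic fields have speeds $\lambda_\pm=v\pm c$. We
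normalize their eigenvectors by
\[
l_\pm\cdot du=\frac12\left(dv\pm\frac{dp}{\rho c}\right),\qquad l_\pm\cdot e_\pm=1 .
\]
Along $e_\pm$ the entropy is constant, $dv=1$ and $dc=\pm(\gamma-1)/2$. Hence
\begin{equation}\label{eq:gnl}
\nabla\lambda_\pm\cdot e_\pm=\frac{\gamma+1}2,\qquad
\nabla\lambda_-\cdot e_+=\frac{3-\gamma}2 .
\end{equation}
Near a state $u^-$, the states with the same value of $p/\rho^\gamma$ are
parametrized by the Riemann invariants $w_\pm=v/2\pm c/(\gamma-1)$, shifted so as
to vanish at $u^-$. Then $\partial u/\partial w_\pm=e_\pm$, and Lipschitz
isentropic flows are the solutions to the second line in \eqref{eq:three}.

\begin{proposition}\label{prop:front}
Let $u^\pm$ be subsonic, $M=v^-/c^-$, and let $J$ be a $\mathbf C^2$ map defined
near $u^-$ with $J(u^-)=u^+$. Write $J_{ij}=l_i(u^+)\cdot DJ(u^-)\,e_j(u^-)$ for
$i,j\in\{-,+\}$. Assume that $J_{--}>0$ and that $\Gamma=-J_{-+}/J_{--}$ satisfies
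\begin{equation}\label{eq:Gamma}
1<|\Gamma|<\left(\frac{1+M}{1-M}\right)^2,\qquad
DJ(u^-)\,(\Gamma e_-+e_+)\ne0 .
\end{equation}
Then there is a state $u^o$ such that the junction condition
$u(t,0+)=J(u(t,0-))$ admits blow up solutions whose three pieces are uniformly as
close as desired to $u^o$, $u^-$, $u^+$ and have initial variation as small as
desired. Moreover, $u^o-u^-\to0$ as $|\Gamma|\to\infty$, locally uniformly in $u^-$.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:criterion}, with the reference states translated to the
origin. The middle system is the isentropic one at $u^-$. The right system is the
full model at $u^+$, and $G_R(w)=J(u(w))-u^+$. Up to a positive factor,
\[
\theta_Rw=\Gamma w_+-w_- .
\]
Let $k=(|\Gamma|+1)/(|\Gamma|-1)>1$. We construct a front satisfying (H.1) and
(H.2), for which $\theta_L$ is a positive multiple of $dv+k\,dp/(\rho^-c^-)$.

\smallskip\noindent\emph{The Euler equations.} The front is a contact
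discontinuity: $\Lambda=v$, and the left state is obtained from $u(w)$ by keeping
$v$ and $p$ and dividing $\rho$ by $k^2$. All the resulting states have the same
entropy, and the left system is the isentropic one with this entropy. The state
$u^o$ corresponding to $w=0$ has $c^o=kc^-$, so it is subsonic. As $s=v^-$, (H.1)
and (H.2) hold. The incoming field has speed $v+c$ and left eigenvector
proportional to $dv+dp/(\rho^oc^o)$. Since $\rho^oc^o=\rho^-c^-/k$, the form
$\theta_L$ is as required.

\smallskip\noindent\emph{The barotropic models.} A left state $(\rho_L,v_L)$ with
$\rho_L<\rho$ is joined to $(\rho,v)$ by a Lax $1$-shock with speed $\Lambda$ when
\[
v_L-v=\varphi(\rho_L,\rho)=\sqrt{(p-p_L)\Big(\frac1{\rho_L}-\frac1\rho\Big)},
\qquad\Lambda=v-\frac j\rho,\qquad j=\sqrt{\frac{p-p_L}{1/\rho_L-1/\rho}} .
\]
As $\rho_L$ increases from $0$ to $\rho$, the number $M_s=j/(\rho c)$ increases from
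$0$ to $1$, because $p$ is a strictly convex function of $1/\rho$. Differentiating,
\[
\frac{\partial\varphi}{\partial\rho_L}<0,\qquad
\frac{\partial\varphi}{\partial\rho}\,d\rho
=\frac12\Big(M_s+\frac1{M_s}\Big)\frac{dp}{\rho c}.
\]
Let $u^o$ be the left state of the shock with right state $u^-$ and
$(M_s+1/M_s)/2=k$. The last equality amounts to
$|\Gamma|=\big((1+M_s)/(1-M_s)\big)^2$. By \eqref{eq:Gamma}, $M_s<M$. So
$s=(M-M_s)\,c^-\in\,]0,v^-[$, which gives (H.1), and the Lax inequalities give
$v^o-c^o>s>0$.

On the left we use only simple waves, with $v_L-2c_L/(\gamma-1)$ equal to its value
at $u^o$. They solve the scalar equation
$\partial_t\rho_L+(v_L+c_L)\,\partial_x\rho_L=0$, whose speed exceeds $s$ and has
positive derivative in $\rho_L$. Hence (H.2) holds. The left hand side of
$v_L(\rho_L)-\varphi(\rho_L,\rho)=v$ has positive derivative in $\rho_L$. This
relation thus defines $\rho_L$, and then $\Lambda$, as smooth functions of $w$. At
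$w=0$, $d\rho_L$ is a positive multiple of $dv+k\,dp/(\rho^-c^-)$, as required.

\smallskip In both cases, $dv=dw_++dw_-$ and $dp/(\rho c)=dw_+-dw_-$. Since
$(k+1)/(k-1)=|\Gamma|$, up to a positive factor
\[
\theta_Lw=|\Gamma|\,w_+-w_- .
\]
So (H.3) holds with $V=(-1,0)$, and (H.4) holds with $W=(\Gamma,1)$ and
$\sigma=\operatorname{sign}\Gamma$. The solution given by
Theorem~\ref{thm:criterion} is Lipschitz off the two interfaces, has an admissible
jump at the front and satisfies the junction condition. After a translation and a
dilation, it is a blow up solution. Finally, $|\Gamma|\to\infty$ implies $k\to1$, and
the strength of the front tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Write $e=e_-(u_*)$ and $l=l_-(u_*)$. Then $Df(u_*)e=0$, $l\,Df(u_*)=0$, and
$Df(u_*)$ is invertible on $\ker l$. Differentiating $Df\,e_-=\lambda_-e_-$ gives
\begin{equation}\label{eq:D2f}
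l\cdot D^2f(u_*)(e,h)=\nabla\lambda_-(u_*)\cdot h\qquad\text{for all }h .
\end{equation}
In a pipe, the increment $du=g$ has $dv=0$ and $dp=-\rho c^2v$. In \eqref{eq:S}, it
has $dv=1$ and $dp=0$. In all cases $l\cdot g(u_*)>0$.

Fix $\nu\in\,]0,1[$ and define $\beta_o>0$ by
$\frac{\gamma+1}4(1-\nu^2)\beta_o^2=l\cdot g(u_*)$. We look for states
\[
u^-=u_*-\sqrt\delta\,\nu\beta_o\,e,\qquad
u^+=u_*-\sqrt\delta\,\beta\,e+\delta\,h,\qquad h\in\ker l,
\]
satisfying \eqref{eq:junction}. As $\delta\to0$, the map
$(\beta,h)\mapsto(f(u^+)-f(u^-))/\delta$ converges in $\mathbf C^1_{\rm loc}$ to
\[
Df(u_*)\,h+\tfrac12(\beta^2-\nu^2\beta_o^2)\,D^2f(u_*)(e,e).
\]
By \eqref{eq:gnl} and \eqref{eq:D2f}, this limit takes the value $g(u_*)$ at a point
$(\beta_o,h_o)$, and its differential there is invertible. Note that
$\lambda_-(u^-)<0$, so $u^-\in\Omega$ for small $\delta$, and
$\Xi_\delta(u^-)/\delta\to g(u_*)$ by ($\Xi$.b). The inverse function theorem then
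gives a solution with $(\beta,h)\to(\beta_o,h_o)$. We have
\begin{equation}\label{eq:lambdas}
\lambda_-(u^-)=-\tfrac{\gamma+1}2\,\nu\beta_o\sqrt\delta+o(\sqrt\delta),\qquad
\lambda_-(u^+)=-\tfrac{\gamma+1}2\,\beta_o\sqrt\delta+o(\sqrt\delta).
\end{equation}
So $u^+$ is subsonic too, and $f$ is invertible near it. Near $(u^-,u^+)$,
condition \eqref{eq:junction} reads $u(t,0+)=J(u(t,0-))$, where
$J=f^{-1}\circ(f+\Xi_\delta)$ is of class $\mathbf C^2$.

By ($\Xi$.a), $Df(u^+)\,DJ(u^-)=Df(u^-)+\OO(\delta)$, that is,
\begin{equation}\label{eq:Jij}
\lambda_i(u^+)\,J_{ij}=\lambda_j(u^-)\;l_i(u^+)\cdot e_j(u^-)+\OO(\delta).
\end{equation}
With \eqref{eq:lambdas}, this gives $J_{--}\to\nu$, $J_{++}\to1$ and $J_{+-}\to0$. To
compute $J_{-+}$, use \eqref{eq:gnl} and \eqref{eq:D2f}:
\begin{align*}
\big(\lambda_+(u^-)-\lambda_-(u^+)\big)\,l_-(u^+)\cdot e_+(u^-)
&=l_-(u^+)\cdot\big(Df(u^-)-Df(u^+)\big)\,e_+(u^-)\\
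&=\tfrac{3-\gamma}2\,(1-\nu)\,\beta_o\sqrt\delta+o(\sqrt\delta).
\end{align*}
Inserting this in \eqref{eq:Jij}, we obtain
$J_{-+}\to-(1-\nu)(3-\gamma)/(\gamma+1)$. Therefore
\[
\lim_{\delta\to0}\Gamma=\frac{3-\gamma}{\gamma+1}\;\frac{1-\nu}\nu .
\]
Since $\gamma\ne3$, the modulus of this limit is as large as we wish for small
$\nu$. Fix such a $\nu$. As $\delta\to0$, we have $M\to1$ and
$\Gamma J_{+-}+J_{++}\to1$, so \eqref{eq:Gamma} holds for all small $\delta$.
Proposition~\ref{prop:front} applies. Taking first $\nu$ and then $\delta_o$ small
makes $u^o$, $u^-$, $u^+$ as close to $u_*$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
At fixed geometry and entropy, \eqref{eq:QH} gives
\[
dH=(c+v)\,dw_+-(c-v)\,dw_-,\qquad
vc\,\frac{dQ}Q=(c+v)\,dw_++(c-v)\,dw_- .
\]
Hence $Q$, $H$ and, for \eqref{eq:E}, $p/\rho^\gamma$ are local coordinates at
subsonic states. The junction thus defines a smooth local diffeomorphism $J$. Set
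$\chi=v^+c^+/(v^-c^-)$. Equating $dH$ and $dQ/Q$ on the two sides yields
\[
2(c^+-v^+)\,J_{--}=(1+\chi)(c^--v^-),\qquad
2(c^+-v^+)\,J_{-+}=-(1-\chi)(c^-+v^-).
\]
So $J_{--}>0$ and
\[
\Gamma=\frac{1+M}{1-M}\;\frac{1-\chi}{1+\chi}.
\]
Condition \eqref{eq:gain} reads $\chi<M$, which gives $1<\Gamma<(1+M)/(1-M)$.
Proposition~\ref{prop:front} applies.

By the continuity of $Q$, $\chi=(a^-/a^+)(\rho^-/\rho^+)^{(3-\gamma)/2}$. In a pipe,
$\rho^+>\rho^-$, and the continuity of $H$ bounds $\rho^+$ independently of $a^+$.
This proves 1.\ and 2. For \eqref{eq:S}, $\chi^2=\rho^-/\rho^+$, while the continuity
of $H$ and $v^+<v^-$ imply $\rho^+>\rho^-+\delta$. This proves 3.
\end{proof}

\subsection{The Case of a Smooth Geometry}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
We use the construction behind Theorem~\ref{thm:energy}, with $\eps$ small and fixed
and $t\in[-T,0]$, and we leave the solution unchanged in $x<0$. Fix a small $\tau$
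and replace the jump with the geometry $\zeta(x/d)$, where $d>0$.

For isentropic flows in $0\le x\le d$, the equations are equivalent to
$\partial_t(a\rho)+\partial_xQ=0$ and $\partial_tv+\partial_xH=0$. Since $\zeta$ is non
decreasing, the steady flow through $u^-$ is subsonic throughout. Near it we can
write $(a\rho,v)=P(\zeta,Z)$, where $Z=(Q,H)$ and $P$ is smooth. In the variable
$x'=x/d\in[0,1]$, the equations become
\[
\partial_{x'}Z+d\;D_ZP\big(\zeta(x'),Z\big)\,\partial_tZ=0 .
\]
The matrix $D_ZP$ has the distinct eigenvalues $1/\lambda_\pm$, so this system has a
symmetrizer independent of $d$. At $x'=0$ we prescribe the smooth datum
corresponding to $\hat w$ on $[-t_1,-\tau]$, cut off to a constant outside a slightly
larger interval. For small $d$, the usual energy estimates give a solution for
$x'\in[0,1]$ whose difference from this constant is bounded in $\mathbf H^3(\R_t)$,
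uniformly in $d$. By the equation, $\partial_{x'}Z$ and $\partial_{x'}\partial_tZ$ then
tend to $0$ uniformly as $d\to0$. In particular, the trace at $x=d$ converges to
$B_R$ in $\mathbf C^1([-t_1,-\tau])$.

For $d$ small, depending on $\tau$, this trace satisfies \eqref{eq:B} with $2K$ in
place of $K$. We may assume that $\eps$ was chosen small enough for this constant.
Lemma~\ref{lem:outer} and the gluing in \S~\ref{ss:crit} continue the solution to
$x\ge d$, $-T\le t\le-\tau$. Its range lies in a fixed compact set of the required
type, and its variation at time $-T$ is bounded independently of $\tau$. Decreasing
$d$ further, \eqref{eq:lower} holds at $t=-\tau$, up to an error at most $1$, for all
$N$ with $\tau_N>\tau$. So the variation at time $-\tau$ tends to $+\infty$ as
$\tau\to0$. The change of variables $(t,x)\mapsto((t+T)/d,\,x/d)$ restores the geometry
$\zeta$ and preserves all variations.
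\end{proof}

\end{document}
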